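# (2+1)-dimensional turbulent and chaotic fields carried by exact solutions of the dispersive long wave equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The (2+1)-dimensional dispersive long wave equation has solutions containing an arbitrary function of $(x,t)$, and hence has chaotic (1+1)-dimensional reductions. We prove that its velocity can follow an arbitrary function of all three variables. Given a smooth field $f(x,y,t)$ with bounded derivatives and a slab $a\le x\le b$ of any width, there is an exact nonsingular solution whose velocity stays within any prescribed distance of $f$ for all $y$ and all $t$. If $f(x,0,t)$ is analytic in a strip around the real time axis, the two can be made equal on $y=0$. The approximation holds with any number of $x$ and $t$ derivatives, in every Hölder norm in $y$ of exponent below $1/2$. It fails above $1/2$. Two-dimensional Navier–Stokes turbulence, and infinitely many independent (1+1)-dimensional chaotic systems at once, are examples of fields that can be followed for all time.

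## 1 Introduction

Reductions are a basic way of finding out which dynamics a nonlinear equation contains. Tang, Lou and Zhang [1] enlarged the direct ansatz of Clarkson and Kruskal [2] by admitting derivatives of the reduction field. They applied it to the (2+1)-dimensional dispersive long wave equation (2DDLWE) of Boiti, Leon and Pempinelli [3],

$$u_{yt}+\eta_{xx}+u_xu_y+uu_{xy}=0,\tag{1}$$
$$\eta_t+u_x+(u\eta)_x+u_{xxy}=0.\tag{2}$$

Although this system has a Lax pair, they obtained from it a general third order quasi-linear equation and the Kuramoto–Sivashinsky equation. Their simplest solutions can be written as

$$u=-\frac{w_t+w_{xx}}{w_x}+\frac{2w_x}{w+Q(y)},\qquad \eta+1=u_y .\tag{3}$$

The variable separation approach [4, 5, 6] shows that $w(x,t)$ is arbitrary, so any scalar (1+1)-dimensional equation may be imposed on it. In general $u$ has poles where $w_x=0$.

Solutions of this kind cannot carry general (2+1)-dimensional dynamics. They obey $\eta+1=\pm u_y$, which turns (1) into

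$$(u_t+uu_x\pm u_{xx})_y=0,\tag{4}$$

and (4) survives uniform limits. Much larger families have been constructed by Laplace and Darboux transformations, by Yurov [7] and most extensively by Maltseva and Popovych [8], and by dressing [9]. To our knowledge, the set of fields that solutions of the 2DDLWE can approach has not been determined. Closure and density results for related systems, such as [9, 10], concern other solutions of the same equation or their initial data. Equations with dense solution sets are known from Rubel [11] and Buck [12], but they were designed for that purpose.

Here we show that on a slab the velocities of exact solutions are dense among **all** smooth fields with bounded derivatives, uniformly in $y$ and $t$ (Theorem 1). We also find the Hölder exponent at which this ceases to be true (Theorem 2).

The tools have classical origins. The solution formula is Zakharov–Shabat dressing [13], of the type used for dromions [14, 15]. The prescribed field is converted into a kernel by the Gelfand–Levitan method [16], with time-dependent transformation operators like those of Colton [17]. Following a forbidden direction by fast oscillations is an idea from control theory [18] and convex integration [19]. The new point is that the 2DDLWE imposes only a rank one condition on the $y$-derivative of the dressing kernel, and that oscillations remove this condition.

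Section 2 sets up the ansatz. Section 3 constructs the solutions and proves both theorems. Section 4 describes special solutions, and Section 5 discusses the scope of the results.

## 2 General dressing ansatz

A kernel is a function of $(x,s)$ that also depends on $y$ and $t$. Functions of $x$ alone are treated as kernels independent of $s$. Put
$$D=\partial_t+\partial_x^2-\partial_s^2,$$
where $x$ and $s$ denote the first and second arguments. If $M_s(x,0)=0$ and $w_x(0,s)=0$, two integrations by parts give

$$D\!\int_0^x\! M(x,z)w(z,s)\,dz=\int_0^x\!\big[(DM)(x,z)\,w(z,s)+M(x,z)(Dw)(z,s)\big]dz+2w(x,s)\frac{d}{dx}M(x,x).\tag{5}$$

Let $F$ be a real smooth kernel on $0\le x,s\le X$, and let $(\mathsf Fw)(s)=\int_0^xF(s,z)w(z)\,dz$. Call $F$ *admissible* if $I+\mathsf F$ is invertible on $C[0,x]$ for every $(x,y,t)$. The transpose $I+\mathsf F^T$ is then invertible too, so

$$K(x,s)+F(x,s)+\int_0^xK(x,z)F(z,s)\,dz=0\tag{6}$$

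has a unique solution. Rescaling $[0,x]$ to $[0,1]$ shows that $K$ is smooth. For a real smooth function $\varphi(x,y,t)$, the ansatz is

$$q=\varphi+\int_0^xK(x,s)\varphi(s)\,ds,\qquad \kappa=-K(x,x),\qquad u=\frac{2q_x}{q},\qquad \eta+1=(u+4\kappa)_y .\tag{7}$$

**Lemma 1.** *Let $F$ be admissible, and suppose that*

$$DF=0,\qquad F_x(0,s)=F_s(x,0)=0,\tag{8}$$
$$F_y=\varphi(x)\psi(s),\qquad \varphi_t+\varphi_{xx}=0,\qquad \psi_t=\psi_{ss},\qquad \varphi_x(0)=\psi_s(0)=0.\tag{9}$$

*Then (7) solves (1)–(2) wherever $q\ne0$.*

*Proof.* Put $V=2\kappa_x$. By (6) and (8), $K_s(x,0)=0$. Applying $D$ to (6) and using (5), we find that $DK+V(x)K$ solves the homogeneous form of (6). Hence $DK=-V(x)K$. A second use of (5) gives
$$q_t+q_{xx}+Vq=0 .$$

Let $\tilde K$ solve (6) for the transposed kernel, and put $r=\psi+\int_0^x\tilde K(x,s)\psi(s)\,ds$. Both $K(x,x)$ and $\tilde K(x,x)$ equal
$$-F(x,x)+\int_0^xF(x,z)\,[(I+\mathsf F)^{-1}F(\cdot,x)](z)\,dz .$$
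The same argument with time reversed therefore gives $r_t=r_{xx}+Vr$, with the same $V$.

Differentiating (6) in $y$ gives $K_y(x,\cdot)=-q(x)(I+\mathsf F^T)^{-1}\psi$. The value of $(I+\mathsf F^T)^{-1}\psi$ at $x$ is $\psi(x)-\int_0^x\psi\,(I+\mathsf F)^{-1}F(\cdot,x)\,dz=r(x)$. Thus $\kappa_y=qr$.

The equations for $q$ and $r$ imply
$$u_t+uu_x+u_{xx}=-4\kappa_{xx},\qquad (qr)_t+(uqr)_x=(qr)_{xx}.$$
The $y$-derivative of the first identity is (1). Since $\eta+1=u_y+4qr$, the left side of (2) is
$$(u_t+uu_x+u_{xx})_y+4\big[(qr)_t+(uqr)_x\big]=-4\kappa_{xxy}+4(qr)_{xx}=0 .\qquad\square$$

For estimates valid at all times we use the following class. Fix $\rho>0$. Let $\mathcal A$ consist of the smooth functions of $y\in\mathbb R$, of $t$ in the strip $|\mathrm{Im}\,t|<\rho$, and of space variables in a compact interval, triangle or rectangle, that are holomorphic in $t$ and have every derivative bounded on every narrower strip. These bounds are the seminorms of the algebra $\mathcal A$. "Real" means real for real $t$.

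Cauchy's inequality on $n$ equally spaced nested strips shows that $n$ differentiations in $t$ cost at most a factor $(Cn)^n$ on passing to a fixed narrower strip.

**Lemma 2.** *Let $P\in\mathcal A$ satisfy $DP=0$ and $P_x(0,s)=0$ on the triangle $x\ge0$, $x+|s|\le\ell$. Then every seminorm of $P$ is bounded by a constant times a seminorm of $G=P(0,\cdot)$.*

*Proof.* D'Alembert's formula reads
$$P(x,s)=\tfrac12\big[G(s+x)+G(s-x)\big]-\tfrac12\int_0^x\!\int_{s-x+x'}^{s+x-x'}P_t\,ds'dx'.$$
The $n$-th power of the integral operator has norm at most $(Cn)^n\ell^{2n}/(2n)!$ from one strip to a narrower one. These numbers are summable, so iteration bounds $P$ by $G$. Derivatives in $s,y,t$ solve the same problem. Derivatives in $x$ follow from $P_{xx}=P_{ss}-P_t$ and $P_x=\int_0^xP_{xx}\,dx'$. $\square$

## 3 New solutions of the (2+1)-dimensional DLWE

Write $C_b^\infty$ for the real smooth functions with all derivatives bounded. For $0<\gamma<1$ and an integer $k\ge 0$, put
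$$\|w\|_{\gamma,k}=\sum_{\partial}\left(\sup|\partial w|+\sup\frac{|\partial w(y)-\partial w(y')|}{|y-y'|^\gamma}\right).$$
Here $\partial$ runs over the derivatives of order at most $k$ in the variables other than $y$, and $t$ is real. Multiplication is continuous in this norm.

Let $S=[a,b]\times\mathbb R^2$. After a translation we take $a=2$ and $b=X$, and we put $\ell=2X$. The data are a field $f\in C_b^\infty(\mathbb R^3)$ and two functions $\Phi_0,Z_0\in C_b^\infty(\mathbb R^2)$ of $(y,t)$, which may be zero. Define

$$\Phi=\Phi_0+\int_a^xf\,dx',\qquad Z=Z_0-\int_a^x\big(\Phi_t+\tfrac12f^2\big)dx'.\tag{10}$$

The pair $u=f$, $\eta+1=Z_y$ solves (1), but in general not (2). We seek solutions of both equations near it. Fix $\gamma<1/2$ and $k$.

### Step 1. Preparing the data

We may assume that the data belong to $\mathcal A$ and are independent of $y$ near $y=0$.

To arrange this, convolve them in $t$ with a Gaussian of width $\delta$. Then replace $y$ by a smooth function $Y_\delta(y)$ that vanishes for $|y|\le\delta$, equals $y$ for $|y|\ge2\delta$, and has derivative bounded independently of $\delta$. The substitution changes the data and their $(x,t)$-derivatives by $O(\delta)$ in the supremum norm and by $O(1)$ in the Lipschitz norm. The change in the Hölder norm is therefore $O(\delta^{1-\gamma})$. So $f$ and $Z$ change arbitrarily little in $\|\cdot\|_{\gamma,k}$.

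If the original trace $f(x,0,t)$ belongs to $\mathcal A$, add the difference between it and the new trace. This small correction restores the trace.

Next we continue the field to the vacuum near $x=0$. Choose a smooth $\chi(x)$ equal to $0$ for $x\le3/2$ and to $1$ for $x\ge2$. Choose $g\in C_c^\infty(1,3/2)$ with $\int g=0$ and $2\int g'^2=1$. On $0\le x\le\ell$ set

$$\theta=\tfrac12\chi\Phi+h(y,t)g(x),\qquad q_*=e^\theta,\qquad V=-\theta_t-\theta_{xx}-\theta_x^2,\qquad \kappa_*=\tfrac12\int_0^xV\,dx',$$

where
$$h=(C_0-Z_0-E)^{1/2},\qquad E=\int_0^2\big[\chi\Phi_t+\tfrac12\big((\chi\Phi)_x\big)^2\big]dx .$$
After halving $\rho$, a large constant $C_0$ makes $h$ a real element of $\mathcal A$.

We have $q_{*t}+q_{*xx}+Vq_*=0$. For $x\le1$ we have $q_*=1$ and $V=0$. Moreover
$$2\theta_x+4\kappa_*=-2\int_0^x(\theta_t+\theta_x^2)\,dx',$$
which equals $-E-h^2=Z_0-C_0$ at $x=2$. Comparison with (10) gives

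$$2q_{*x}/q_*=f,\qquad f+4\kappa_*+C_0=Z\qquad\text{on }S.\tag{11}$$

### Step 2. Transformation kernels

Extend $V$ evenly in its space variable. We solve, on $|s|\le x\le\ell$,

$$\pm L^\pm_t+L^\pm_{xx}-L^\pm_{ss}=V(s)L^\pm,\qquad L^\pm(x,x)=L^\pm(x,-x)=\kappa_*(x).\tag{12}$$

In the variables $\xi=(x+s)/2$ and $\zeta=(x-s)/2$ this is
$$L^\pm=\kappa_*(\xi)+\kappa_*(\zeta)+\int_0^\xi\!\int_0^\zeta\big(V(\xi'-\zeta')\mp\partial_t\big)L^\pm\,d\zeta'd\xi'.$$
Use a supremum norm that includes any fixed number of $y$-derivatives. From one strip to a narrower one, the $n$-th power of the integral operator has norm at most $(Cn)^n\ell^{2n}/(n!)^2$. Hence the Neumann series converges.

Differentiating the integral equation bounds the pure $\xi$ and $\zeta$ derivatives inductively, and (12) bounds the mixed ones. Thus $L^\pm\in\mathcal A$. Every term of the series is even in $s$ and vanishes for $x\le1$. The same is true of $L^\pm$, and in particular $L^\pm_s(x,0)=0$.

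Write $\mathsf L^\pm$ for the Volterra operators $w\mapsto\int_0^xL^\pm(x,z)w(z)\,dz$. By (5) and (12),
$$D(I+\mathsf L^+)q_*=-Vq_*+2\kappa_{*x}q_*=0 .$$
This function equals $1$ near $x=0$, so Lemma 2 gives

$$(I+\mathsf L^+)q_*=1.\tag{13}$$

### Step 3. A kernel that reproduces the field

On $[0,\ell]^2$ define

$$F_*(x,s)=\int_0^{\min(x,s)}L^+(x,z)L^-(s,z)\,dz+\begin{cases}L^+(x,s),&s\le x,\\ L^-(s,x),&x\le s.\end{cases}\tag{14}$$

This kernel is continuous and vanishes on $[0,1]^2$.

For $x<s$, the kernel $w(x,s)=L^-(s,x)$ satisfies $Dw=-V(x)w$. By (5), $D$ applied to the integral in (14) gives $V(x)w$. So $DF_*=0$ for $x<s$. The region $s<x$ follows by exchanging $x$ with $s$ and reversing time. The boundary conditions in (8) follow from $L^\pm_s(x,0)=0$ and $L^\pm(0,0)=0$.

The kernel is also smooth across the diagonal. Indeed, $D=\partial_t+\partial_\xi\partial_\zeta$, so the jumps $J_n$ of $\partial_\zeta^nF_*$ at $\zeta=0$ satisfy $\partial_\xi J_{n+1}=-\partial_tJ_n$. Since $J_0=0$ and every $J_n$ vanishes for $\xi<1$, all jumps vanish.

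Thus $F_*\in\mathcal A$ satisfies (8). By (8), all its odd $s$-derivatives vanish at $s=0$, so it extends smoothly as an even function of $s$.

On every interval $[0,x]$, formula (14) is the factorization

$$I+\mathsf F_*=(I+\mathsf L^+)\big(I+(\mathsf L^-)^T\big).\tag{15}$$

Volterra operators are invertible. Therefore $F_*$ is admissible, and the inverse is bounded by $\exp(\ell\sup|L^+|+\ell\sup|L^-|)$ uniformly in $(x,y,t)$.

By (15), the kernel of $(I+\mathsf L^+)^{-1}-I$ solves (6). Its diagonal value is $-\kappa_*$. Together with (13), this shows that

$$(F,\varphi)=(F_*,1)\quad\text{gives}\quad(q,\kappa)=(q_*,\kappa_*)\ \text{ in (7)}.\tag{16}$$

The only missing hypothesis of Lemma 1 is the condition $F_y=\varphi\psi$.

### Step 4. Reduction to finitely many modes

Fix any $\omega>0$. For integers $j\ne0$ put
$$C_j(s)=\cosh\big(s\sqrt{ij\omega}\big),\qquad \beta_j(s,t)=e^{ij\omega t}C_j(s).$$
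Then $\beta_{jt}=\beta_{jss}$, $\beta_{js}(0)=0$, and $\beta_{-j}=\bar\beta_j$ for real $t$.

The closed span of the $C_j$ in $C^\infty[-\ell,\ell]$ contains every even polynomial. To see this, let a continuous functional $T$ annihilate all $C_j$. The entire function $z\mapsto T(\cosh s\sqrt z)$ has order at most $1/2$ and vanishes at all the points $ij\omega$. Jensen's formula forces it to vanish identically. Hence $T(s^{2m})=0$ for all $m$, and the Hahn–Banach theorem gives the claim.

Let $F_*^0=F_*|_{y=0}$ and $G=(F_*-F_*^0)|_{x=0}$. The function $G$ is real, even in $s$, and zero near $y=0$. Its Bernstein polynomials in $s$ converge to it in $\mathcal A$. They are even, and their coefficients are linear combinations of values of $G$.

Consequently $G$ is a limit in $\mathcal A$ of sums $\sum_{j\in J}C_j(s)G_j(y,t)$, with $J=\{\pm1,\dots,\pm N\}$. The $G_j$ vanish near $y=0$, and we can take $G_{-j}=\bar G_j$ for real $t$. Define
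$$c_j(x,y,t)=\sum_{n\ge0}\frac{(-1)^nx^{2n}}{(2n)!}\,\partial_t^n\big(e^{-ij\omega t}G_j\big).$$
The series converges in $\mathcal A$ by Cauchy's inequality, and $c_{jt}+c_{jxx}=0$, $c_{jx}(0)=0$.

The kernel $\sum c_j(x)\beta_j(s)$ satisfies (8) and equals $\sum C_jG_j$ at $x=0$. The triangle in Lemma 2 contains $[0,X]^2$. By that lemma, we can make

$$\Big\|F_*-F_*^0-\sum_{j\in J}c_j(x)\beta_j(s)\Big\|_{\gamma,k+1}\tag{17}$$

as small as we like on this square. We fix such a choice of $N$ and $c_j$.

### Step 5. Oscillations that produce rank one

For $\lambda\ge1$ and $m\in J$, define the differential operator
$$\Pi_m=\prod_{j\in J,\ j\ne m}\Big(1+\frac{\partial_y}{i(m-j)\lambda}\Big).$$
Let $\Pi_{mj}$ be the same product with the factor $j$ omitted. Put

$$\varphi=1+\lambda^{-1/2}\sum_{m\in J}e^{im\lambda y}\,\Pi_m\partial_yc_m,\qquad \psi=\lambda^{1/2}\sum_{j\in J}e^{-ij\lambda y}\beta_j,\tag{18}$$

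$$\alpha_j=\Pi_jc_j+\frac{i\,(e^{-ij\lambda y}-1)}{j\lambda^{1/2}}+\sum_{m\in J,\ m\ne j}\frac{e^{i(m-j)\lambda y}}{i(m-j)\lambda}\,\Pi_{mj}\partial_yc_m ,\tag{19}$$

$$F=F_*^0+\sum_{j\in J}\alpha_j(x)\beta_j(s).\tag{20}$$

Complex conjugation replaces each index by its negative, so $F$, $\varphi$ and $\psi$ are real. Each of $\varphi$ and $\alpha_j$ is a combination, with coefficients depending only on $y$, of $1$ and of $y$-derivatives of the $c_m$. So they solve $w_t+w_{xx}=0$ with $w_x(0)=0$.

For $\mu\neq0$ we have
$$\partial_y\Big(\frac{e^{i\mu y}w}{i\mu}\Big)=e^{i\mu y}\Big(1+\frac{\partial_y}{i\mu}\Big)w .$$
Applying this to the last sum in (19) gives the exact identity
$$\partial_y\alpha_j=\lambda^{1/2}e^{-ij\lambda y}\varphi .$$
Hence $F_y=\varphi\psi$, and both (8) and (9) hold.

The Hölder norm of $e^{im\lambda y}$ is $O(\lambda^\gamma)$. Therefore

$$\|\varphi-1\|_{\gamma,k+1}+\sum_{j\in J}\|\alpha_j-c_j\|_{\gamma,k+1}=O(\lambda^{\gamma-1/2}).\tag{21}$$

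Since $\gamma<1/2$, (17) and (21) make $(F,\varphi)$ arbitrarily close to $(F_*,1)$. On $y=0$ the two pairs coincide, because the $c_j$ vanish near that plane.

### Step 6. Absence of singularities

Put $s=x\sigma$ and $z=x\sigma'$ in (6). It becomes $(I+\mathsf T)K=-F$, where $\mathsf T$ is an integral operator in $\sigma\in[0,1]$ with kernel $xF(x\sigma',x\sigma)$. Consider the Banach space of functions of $(\sigma,x,y,t)$ with norm $\|\cdot\|_{\gamma,k+1}$. On it, $\mathsf T$ depends linearly and continuously on $F$.

For $F=F_*$, the inverse of $I+\mathsf T$ is uniformly bounded at each $(x,y,t)$, by (15). Differentiating the resolvent equation shows that the resolvent kernel has all derivatives bounded. So $I+\mathsf T$ is invertible on this Banach space.

By the Neumann series, every $F$ sufficiently close to $F_*$ is admissible with uniformly bounded inverse, and $K$ depends continuously on $F$. By (16), $q$ and $\kappa$ are then as close as we like to $q_*$ and $\kappa_*$ in $\|\cdot\|_{\gamma,k+1}$.

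Since $q_*=e^\theta$ has a positive lower bound, so does $q$. Lemma 1 now gives a solution on the whole slab. All its derivatives are bounded, because those of $F$ and $\varphi$ are. By (11), $u$ is close to $f$ and $\tilde Z=u+4\kappa+C_0$ is close to $Z$. On $y=0$ we have $q=q_*$, so $u=f$ there.

The construction also respects periodicity. If the data have period $2\pi/\omega$ in $t$, every step preserves it. If they have period $p$ in $y$, choose $Y_\delta(y)-y$ periodic and take $\lambda$ to be a multiple of $2\pi/p$.

We have proved the main result.

**Theorem 1.** *Let $S=[a,b]\times\mathbb R^2$ and $f\in C_b^\infty(\mathbb R^3)$, and define $Z$ by (10) with any $\Phi_0,Z_0\in C_b^\infty(\mathbb R^2)$. For every $0<\gamma<1/2$, every $k$ and every $\varepsilon>0$, the 2DDLWE has a solution $u,\eta\in C_b^\infty(S)$, with $\eta+1=\tilde Z_y$, such that*
$$\|u-f\|_{\gamma,k}+\|\tilde Z-Z\|_{\gamma,k}<\varepsilon\qquad\text{on }S .$$
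*The following can be required in addition.*

1. *If $f(x,0,t)$ extends holomorphically to a strip $|\mathrm{Im}\,t|<\rho$, with all derivatives bounded there, then $u(x,0,t)=f(x,0,t)$ for $a\le x\le b$ and all $t$.*
2. *If the data are periodic in $y$, in $t$, or in both, the solution has the same periods.*

After mollification, the theorem gives uniform approximation on $S$ of every bounded uniformly continuous $f$. It also identifies the closure of the solution set.

**Corollary.** *On a compact box, a smooth pair $(u^*,\eta^*)$ is a limit of smooth solutions of (1)–(2), with $u$ converging uniformly and $\eta$ converging in distributions, if and only if it satisfies (1).*

*Proof.* Equation (1) is $u_{yt}+\eta_{xx}+\frac12(u^2)_{xy}=0$, which passes to such limits.

Conversely, extend $u^*$ to a compactly supported smooth $f$. Choose $\Phi_0$ and $Z_0$ so that, on the face $x=a$ of the box,
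$$\partial_yZ_0=\eta^*+1,\qquad \partial_y\partial_t\Phi_0=-\eta^*_x-ff_y .$$
Then $Z_y$ and $\eta^*+1$ have the same second $x$-derivative, by (1), and the same Cauchy data at $x=a$. They are therefore equal, and Theorem 1 applies. $\square$

### The exponent 1/2 is optimal

Let $(u,\eta)$ be any smooth solution on a box with $a\le x\le b$. Put
$$W[u]=-\int_a^x(x-x')(u_t+uu_x)(x')\,dx' .$$
Equation (1) says that $\eta+1=W_y+A(y,t)+B(y,t)x$ for some $A$ and $B$. Substituting in (2) and differentiating twice in $x$ gives

$$R[u]+Au_{xxx}+B(xu)_{xxx}=0,\qquad R[u]=\big(W_{yt}+(uW_y)_x+u_{xxy}\big)_{xx}.\tag{22}$$

We have no bounds on $A$ and $B$, so we eliminate them. For any $\chi_1,\chi_2,\chi_3\in C_c^\infty(a,b)$, (22) implies that
$$\Delta[u]=\det\left(\int u\chi_i'''dx,\ \ \int xu\chi_i'''dx,\ \ \int\big(W_{yt}\chi_i''-uW_y\chi_i'''+u_y\chi_i''''\big)dx\right)_{i=1,2,3}$$
vanishes.

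Only the last column contains $y$-derivatives, and it contains them linearly. So $\int_{y_1}^{y_2}\Delta[u]\,dy$ is a finite sum of $x$-integrals of terms $\int_{y_1}^{y_2}g_1\,\partial_yg_2\,dy$. The factors $g_1,g_2\in C^\gamma[y_1,y_2]$ depend continuously on $u$ in the norm $\|\cdot\|_{\gamma,2}$. For $\gamma>1/2$, Young's inequality [20] states that
$$\Big|\int_{y_1}^{y_2}g_1\,dg_2\Big|\le C\|g_1\|_{C^\gamma}\|g_2\|_{C^\gamma}.$$
Hence a smooth limit $f$ of velocities in this norm satisfies $\int_{y_1}^{y_2}\Delta[f]\,dy=0$ on every interval, and so $\Delta[f]=0$. As the $\chi_i$ are arbitrary, $f_{xxx}$, $(xf)_{xxx}$ and $R[f]$ are linearly dependent functions of $x$ for each $(y,t)$.

Now take $f=e^x\sin y$ on the box. The three functions are
$$e^x\sin y,\qquad (x+3)e^x\sin y,\qquad -\tfrac{27}{2}e^{3x}\sin^2y\cos y+e^x\cdot(\text{affine in }x).$$
They are independent whenever $\sin y\cos y\ne0$. This proves the second result.

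**Theorem 2.** *For $\gamma>1/2$ and $k\ge2$, the velocities of smooth solutions of the 2DDLWE are not dense among smooth fields in $\|\cdot\|_{\gamma,k}$ on any box. In particular, $e^x\sin y$ is not a limit of velocities, whatever the behaviour of $\eta$.*

## 4 Special solutions

### 4.1 Determinant solutions

If equality on $y=0$ is not required, apply Step 4 to $F_*$ itself and omit $F_*^0$ from (20). The kernel then has finite rank. With
$$\Omega_{ij}=\int_0^x\alpha_i\beta_j\,dx',\qquad p_j=\int_0^x\varphi\beta_j\,dx',$$
equation (6) has the solution $K(x,s)=-\beta(s)^T(I+\Omega)^{-1}\alpha(x)$. Put
$$\tau=\det(I+\Omega),\qquad \tilde\tau=\det\begin{pmatrix}I+\Omega&\alpha\\ p^T&\varphi\end{pmatrix}.$$
Then $\kappa=(\ln\tau)_x$ and $q=\tilde\tau/\tau$, so
$$u=2\,\partial_x\ln(\tilde\tau/\tau),\qquad \eta+1=2\,\partial_x\partial_y\ln(\tilde\tau\tau).$$
Gram formulas of this type are classical [15]. The proof above shows that their nonsingular members are already dense in the sense of Theorem 1. One finite determinant serves for all $y$ and all $t$.

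### 4.2 Chaotic line patterns

Let $w_n(x,t)$, $n\in\mathbb Z$, be any functions whose derivatives of each order are bounded uniformly in $n$. They may solve unrelated equations of any order, or be the components of a coupled system. Take
$$f=\sum_n\chi_0(y-n)\,w_n(x,t),$$
where $\chi_0\in C_c^\infty(-\frac12,\frac12)$ and $\chi_0(0)=1$. Theorem 1 gives one solution with
$$|u(x,n,t)-w_n(x,t)|<\varepsilon\qquad(a\le x\le b,\ t\in\mathbb R,\ n\in\mathbb Z).$$
A Kuramoto–Sivashinsky wave, a KdV–Burgers wave and a Lorenz wave can thus run side by side, together with infinitely many others.

Equality holds for $n=0$ when $w_0$ satisfies the analyticity hypothesis. An example is $w_0=w(x+ct)$, with $w$ a component of an orbit on the Lorenz attractor. A bounded complete orbit of a polynomial system continues boundedly to a strip of fixed width, by Cauchy's existence theorem. The velocity on $y=0$ is then the Lorenz wave itself, and no poles occur at its turning points.

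### 4.3 Space periodic and turbulent solutions

Consider the two-dimensional Navier–Stokes equations on a torus with a smooth steady force of zero mean. Solutions on the global attractor exist for all real $t$ and have all derivatives bounded [21]. Let $f$ be the vorticity of one of them.

Theorem 1 gives a nonsingular solution of the 2DDLWE, periodic in $y$, whose velocity follows this vorticity within $\varepsilon$ for all time. The slab may contain any finite number of periods in $x$. The same holds for a component of any $C_b^\infty$ solution of any other (2+1)-dimensional model. Unless $f$ happens to satisfy (4), no sequence of the separated solutions (3) can do this.

## 5 Summary and discussions

The reductions of [1] and their extensions insert an arbitrary function of two variables into the 2DDLWE. We have shown that, up to an arbitrarily small error that is uniform in $y$ and $t$, the velocity on a slab is an arbitrary function of three variables. An analytic (1+1)-dimensional field can be prescribed exactly on one plane at the same time. The threshold for this approximation is the Hölder exponent $1/2$ in $y$. In the limit, equation (1) is retained and equation (2) is lost.

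The mechanism is that the Gelfand–Levitan transform turns the system into the linear equation $DF=0$ together with a rank one condition on $F_y$. Oscillations of amplitude $\lambda^{-1/2}$ and frequency $\lambda$ meet that condition while changing $F$ very little.

The results have the following limits.

- Away from $y=0$ the prescribed field is approximated, not reproduced. By (22), exact reproduction of a general field is impossible.
- Each $\eta$ is bounded, but the bound depends on $\varepsilon$. This is unavoidable in general, since a uniformly bounded sequence would have a weak limit satisfying (2).
- The slab has arbitrary but finite width, and no conditions are imposed on its sides. We make no claim of regularity outside it, or of chaos for decaying initial data.

It remains open whether the density holds at $\gamma=1/2$, and whether solutions that are smooth on all of $\mathbb R^3$ are dense on compact sets.
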